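\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cost}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}

\title[Circle actions in Picard number one]{Smooth Circle Actions on
Canonically Polarized Manifolds of Picard Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every even complex dimension $n\geq 4$, we show that infinitely many simply
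connected projective manifolds with ample canonical bundle and second Betti
number one carry a smooth circle action. More precisely, for $r\geq n/2$ and all
but finitely many multidegrees, an $n$-dimensional complete intersection in the
Grassmannian $\Gr(r,2r+1)$ admits a nontrivial smooth circle action if and only
if it is not spin. The proof represents complex bordism classes by semifree
actions whose Euler characteristic is controlled by the signature. Surgery on
free orbits and Kreck's classification theorem then turn such a representative
into the given manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The vanishing theorem of Atiyah and Hirzebruch \cite{AH} states that a closed
connected spin manifold with a nontrivial smooth circle action has zero
$\widehat A$-genus. It rules out circle actions on many algebraic manifolds,
even actions which ignore the complex structure.

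A projective manifold with ample canonical bundle has only finitely many
holomorphic automorphisms. Yau asked whether a compact continuous group can
nevertheless act on it, see \cite[\S1.1]{HLLS}. We consider the following case
of his problem, in which no product or fibration structure is available.

\begin{question}\label{question}
Can a projective manifold $X$ with ample canonical bundle and $b_2(X)=1$ admit a
nontrivial smooth circle action?
\end{question}

Without the condition on $b_2$, the problem was recently settled by Han, Li, Liu
and Shen \cite{HLLS}: simply connected examples exist exactly in complex
dimension at least three. Their threefold has $b_2=2$, and their examples of
higher dimension are products. They also construct a circle action on a
Calabi--Yau threefold, and an action of $\mathrm{SO}(3)$ on a Calabi--Yau
threefold is given in \cite{SO3}. An earlier canonically polarized example, again
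a product, comes from the work of Catanese and LeBrun \cite{CL} on the square of
a Barlow surface.

For $b_2=1$, the previous results known to us are all negative. Dessai and
Wiemeler \cite{DW} proved that a complete intersection threefold in a projective
space admits a smooth circle action only if it is diffeomorphic to $\PP^3$ or a
quadric, and they suggested that the same holds in higher dimensions. They also
showed that in each odd complex dimension only finitely many complete
intersections admit an effective action of a two-dimensional torus. We show that
Question \ref{question} has a positive answer, and that the examples are found
among complete intersections once the projective space is replaced by a
Grassmannian. Recall that a circle action is \emph{semifree} if it is free
outside its fixed set. Our first main result is the following.

\begin{theorem}\label{M1}
Let $n\geq 4$ be even and let $r\geq n/2$. Let $X$ be a smooth complete
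intersection of complex dimension $n$ and multidegree $(d_1,\dots,d_c)$ in
$\Gr(r,2r+1)$. With finitely many exceptional multidegrees, the following are
equivalent:
\begin{enumerate}[(i)]
\item $X$ admits a nontrivial smooth circle action;
\item $X$ admits a nontrivial semifree smooth circle action;
\item $X$ is not spin, that is, $d_1+\dots+d_c$ is even.
\end{enumerate}
In particular, in every even dimension $n\geq4$ there are infinitely many
diffeomorphism types of simply connected projective $n$-folds with ample
canonical bundle, $b_2=1$ and a nontrivial smooth circle action.
\end{theorem}

For instance, a smooth intersection of two hypersurfaces of the same large degree
in $\Gr(2,5)$ has a smooth circle action. The existence part of Theorem \ref{M1}
is a case of a topological statement. We write $\chi$ for the Euler
characteristic and $\sigma$ for the signature. A map is \emph{$n$-connected} if
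it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$.

\begin{theorem}\label{M2}
For every even $n\geq 4$ there is a constant $C_n$ with the following property.
Let $X$ be a closed stably complex manifold of real dimension $2n$ whose
classifying map $X\to BU$ is $n$-connected. If
\[
\chi(X)\geq (n+1)\,|\sigma(X)|+C_n,
\]
then $X$ admits a semifree smooth circle action whose fixed set has real
dimension at most $n$.
\end{theorem}

As in \cite{HLLS}, we first build a manifold with a circle action and then
identify it with $X$ by a classification theorem. In our dimensions the theorem
is Kreck's \cite{Kr}, and the invariants to be matched are a bordism class and
the Euler characteristic. It is easy to raise the Euler characteristic by
equivariant connected sums with $S^n\times S^n$. The difficulty is to find an
action in the bordism class of $X$ whose Euler characteristic is small enough.

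This is done in Section \ref{secbord}. We prove that all complex bordism classes
of signature zero in a given dimension are represented by semifree actions with
small fixed sets and uniformly bounded Betti numbers. Two known ideas enter here.
The use of projective bundles with bounded Betti numbers and unbounded
characteristic numbers as ring generators follows Kotschick \cite{Ko}. Generators
whose fixed sets have at most half the dimension appear, for involutions, in the
work of Boardman \cite{Bo} and Haution \cite{Ha}. We need generators with both
properties at once.

In Section \ref{secsurg} we make the classifying map of such a representative
$n$-connected. All the surgeries take place in the orbit space of the free part,
so they change neither the fixed set nor the Euler characteristic. This proves
Theorem \ref{M2}.

In Section \ref{secci} we verify the hypotheses of Theorem \ref{M2} for non-spin
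complete intersections in $\Gr(r,2r+1)$. The stable complex structure used for
this purpose is not the holomorphic one. Our method does not apply in odd complex
dimension or to complete intersections in projective spaces, and we make no claim
about these cases.

\section{Semifree Actions and Complex Bordism}\label{secbord}

All manifolds and actions are smooth, and homology has integer coefficients. The
classifying map of the stable tangent bundle of a stably complex manifold $M$ is
denoted by $\tau_M:M\to BU$.

We use the following results of Milnor and Novikov on the complex bordism ring
$\Omega_*=\Omega^U_*$, see \cite[Chapter VII]{St}. Each group $\Omega_{2k}$ is
free of finite rank, and its elements are determined by their Chern numbers. The
ring is generated by the complex projective spaces $\PP^k$ and the Milnor
hypersurfaces
\[
H_{i,j}=\{z_0w_0+\dots+z_iw_i=0\}\subset\PP^i\times\PP^j,\qquad 1\leq i\leq j .
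\]
Let $s_k$ be the Chern number given by the sum of the $k$-th powers of the Chern
roots. If $y_k\in\Omega_{2k}$ and $s_k(y_k)\neq0$ for every $k\geq1$, then
$\Omega_*\otimes\Q=\Q[y_1,y_2,\dots]$.

\begin{definition}\label{defadm}
A closed stably complex manifold $M$ of real dimension $2k$ with a circle action,
possibly disconnected or empty, is \emph{admissible} if
\begin{enumerate}[(a)]
\item the action is semifree, and every fixed component has real dimension at
most $k$;
\item every component of $M$ is simply connected, and $H_*(M)$ is free and
concentrated in even degrees;
\item the stable complex structure is given by an equivariant isomorphism of real
vector bundles $TM\oplus E\cong E'$, where $E$ and $E'$ are equivariant complex
vector bundles.
\end{enumerate}
\end{definition}

In (c), the structure is obtained by adding a complex complement of $E$ to both
sides, so its class in $K$-theory is $E'-E$. Disjoint unions of admissible
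manifolds of the same dimension are admissible, and so are products with the
diagonal action. Adding complex conjugation $\CC\to\CC$ to the isomorphism in (c)
gives an admissible manifold $-M$ with $[-M]=-[M]$.

\begin{lemma}\label{lemgen}
Every class in $\Omega_{2k}$ has an admissible representative.
\end{lemma}

\begin{proof}
It suffices to treat the ring generators. We give them holomorphic actions, so
that (c) holds with $E=0$. Condition (b) holds because $H_{i,j}$ is a projective
bundle over $\PP^i$.

Let $\epsilon_a\in\{0,1\}$ be the parity of $a$. Let the circle act on $\PP^k$
with weight $\epsilon_a$ on the coordinate $z_a$. This action is semifree, and its
fixed components have complex dimension at most $k/2$.

On $\PP^i\times\PP^j$, give $z_a$ the weight $\epsilon_a$ and $w_a$ the weight
$-\epsilon_a$. The action is semifree and preserves $H_{i,j}$. For
$s\in\{0,1\}$, let $p_s$ and $q_s$ be the numbers of indices of parity $s$ in
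$\{0,\dots,i\}$ and $\{0,\dots,j\}$. Then
\[
1\leq p_0\leq \tfrac{i+2}2,\quad 1\leq p_1\leq \tfrac{i+1}2,\quad
q_0\leq \tfrac{j+2}2,\quad q_1\leq \tfrac{j+1}2 .
\]
The fixed components of $\PP^i\times\PP^j$ are the products
$\PP^{p_s-1}\times\PP^{q_t-1}$. If $s\neq t$, such a product has dimension at
most $(i+j-1)/2$. If $s=t$, the equation of $H_{i,j}$ does not vanish identically
on it, so its intersection with $H_{i,j}$ has dimension at most
$p_s+q_s-3\leq (i+j-2)/2$. Since $\dim_\CC H_{i,j}=i+j-1$, this proves (a).
\end{proof}

For $\alpha\in\Omega_{2k}$ we may therefore define
\[
\cost{\alpha}=\min\{\chi(M): M \text{ is admissible and } [M]=\alpha\}.
\]
By (b), $\chi(M)$ is the sum of the Betti numbers of $M$. Hence
\begin{equation}\label{eqnorm}
|\sigma(\alpha)|\leq\cost\alpha=\cost{-\alpha},\qquad
\cost{\alpha+\alpha'}\leq\cost\alpha+\cost{\alpha'},\qquad
\cost{\alpha\beta}\leq\cost\alpha\,\cost\beta .
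\end{equation}
Put
\[
I_{2k}=\{\alpha\in\Omega_{2k}:\ \sup_{t\in\Z}\cost{t\alpha}<\infty\}.
\]
By (\ref{eqnorm}), $I=\bigoplus_k I_{2k}$ is an ideal contained in the kernel of
$\sigma$. Moreover, if $m\alpha\in I$ for some integer $m>0$, then $\alpha\in I$.
To see this, write $t=qm+s$ with $0\leq s<m$, so that
$\cost{t\alpha}\leq\cost{qm\alpha}+m\cost\alpha$.

\begin{lemma}\label{lemfam}
For every $k\geq1$ with $k\neq2$, there is a class $y_k\in I_{2k}$ with
$s_k(y_k)\neq0$.
\end{lemma}

\begin{proof}
We first construct admissible manifolds $P_t$ of real dimension $2k$, for
$t\in\Z$, with three properties: $\chi(P_t)$ is independent of $t$, the Chern
numbers of $P_t$ are polynomials in $t$ of degree at most $k$, and the
coefficient of $t$ in $s_k(P_t)$ is nonzero.

\smallskip
$\bullet$ $k$ is odd. Take $\PP^k$ with the action of Lemma \ref{lemgen}, and lift
the action to $L=\OO(1)$. The bundles $L$ and $\overline L$ have the same
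underlying real equivariant bundle. Thus $T\PP^k+2t(L-\overline L)$ defines a
structure as in (c), which we call $P_t$. It induces the standard orientation,
because the number of conjugated line bundles is even. Its total Chern class is
$(1+h)^{k+1+2t}(1-h)^{-2t}$ with $h=c_1(L)$, and
\[
s_k(P_t)=k+1+4t .
\]

$\bullet$ $k$ is even and $k\geq4$. Let $P_t$ be the bundle of lines in
\[
\OO(1,t)\oplus\OO^{\oplus(k-2)}\longrightarrow\PP^1\times\PP^1,
\]
with its complex structure. We have $\chi(P_t)=4(k-1)$. Let the circle act in the
standard way on the first factor of the base, and trivially on the second. Lift
the action to $\OO(1,t)$ so that the weights over the two fixed curves of the base
are $0$ and $1$. Give weight $0$ to half of the trivial summands and weight $1$ to
the other half. Over each fixed curve, the vector bundle is then a sum of two
subbundles of ranks $k/2$ and $k/2-1$ whose weights differ by one. Elsewhere the
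action is already free on the base. Hence the action on $P_t$ is semifree, and its
fixed components have complex dimensions $k/2$ and $k/2-1$. So $P_t$ is
admissible.

Let $\ell=c_1(\OO(1,t))$, and let $\xi$ be the relative hyperplane class. The
Chern roots of $P_t$ are, stably, those of the base, $\xi+\ell$, and $k-2$ copies
of $\xi$. The relation $\xi^{k-2}(\xi+\ell)=0$ shows that the Chern numbers are
polynomials in $t$ of degree at most two, and that
\[
\int\xi^{k}=-\int\xi^{k-1}\ell=\int\xi^{k-2}\ell^2=2t .
\]
The roots of the base do not contribute to $s_k$, since $k>2$. Therefore
\[
s_k(P_t)=\int(\xi+\ell)^k+(k-2)\int\xi^k
=2t\Big(1-k+\binom k2+k-2\Big)=(k+1)(k-2)\,t .
\]

\smallskip
In both cases we can write $[P_t]=\sum_{i=0}^k a_it^i$ with
$a_i\in\Omega_{2k}\otimes\Q$ and $s_k(a_1)\neq0$. By the invertibility of the
Vandermonde matrix, there are integers $\lambda_0,\dots,\lambda_k$ and $m>0$ such
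that, for $0\leq i\leq k$, the sum $\sum_{j=0}^k\lambda_jj^i$ equals $m$ if $i=1$
and $0$ otherwise. Set $y_k=\sum_j\lambda_j[P_j]=ma_1$. For every $t\in\Z$ we get
\[
t\,y_k=\sum_{j=0}^k\lambda_j[P_{jt}] .
\]
This identity holds in $\Omega_{2k}$, because that group is torsion free. Hence
$\cost{ty_k}\leq\chi(P_0)\sum_j|\lambda_j|$, and $y_k\in I_{2k}$.
\end{proof}

\begin{proposition}\label{propsmall}
For every even $n\geq2$ there is a constant $C'_n$ such that
\[
\cost\alpha\leq(n+1)\,|\sigma(\alpha)|+C'_n
\qquad\text{for all }\alpha\in\Omega_{2n}.
\]
\end{proposition}

\begin{proof}
Since $s_2(\PP^2)\neq0$, Lemma \ref{lemfam} shows that the algebra
$(\Omega_*/I)\otimes\Q$ is generated by $[\PP^2]$. Thus $\Omega_{2n}/I_{2n}$ has
rank at most one. We saw above that it is torsion free, and $\sigma$ maps it onto
$\Z$ because $\sigma(\PP^n)=1$. It follows that $I_{2n}$ is the kernel of
$\sigma:\Omega_{2n}\to\Z$.

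Choose a basis $\beta_1,\dots,\beta_N$ of $I_{2n}$ and put
$C'_n=\sum_i\sup_t\cost{t\beta_i}$. Then $\cost\beta\leq C'_n$ for every
$\beta\in I_{2n}$. Apply this to $\beta=\alpha-\sigma(\alpha)[\PP^n]$, and use
$\chi(\PP^n)=n+1$.
\end{proof}

The next lemma provides the homology classes of $BU$ which a given representative
may be missing.

\begin{lemma}\label{lemsigma}
Let $n\geq4$ be even. There is an admissible $2n$-manifold $\Sigma$ such that
\begin{enumerate}[(i)]
\item $[\Sigma]=0$ in $\Omega_{2n}$;
\item $H_i(\Sigma)\to H_i(BU)$ is surjective for $i\leq n$;
\item $\Sigma$ has a fixed point with tangent representation
$\R^n\oplus\CC^{n/2}$, where the circle acts trivially on $\R^n$ and by scalars on
$\CC^{n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each partition $(j_1,\dots,j_l)$ of $n/2$, put
$Q=\PP^{j_1}\times\dots\times\PP^{j_l}$, and let $L_1,\dots,L_l$ be the hyperplane
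bundles of the factors. As $Q$ has real dimension $n$, every stable complex bundle
on $Q$ has a representative of rank $n/2$. Choose $V$ of rank $n/2$ such that
$TQ\oplus V$ is stably isomorphic to $L_1\oplus\dots\oplus L_l$. Let
$\pi:S_Q\to Q$ be the unit sphere bundle of $V\oplus\R$, with the circle acting by
scalars on $V$.

This action is semifree. Its fixed set consists of two copies of $Q$, along which
the tangent representation is the one in (iii). The manifold $S_Q$ satisfies (b),
being an $S^n$-bundle over $Q$ with $n$ even. There is an equivariant isomorphism
\[
TS_Q\oplus\CC\cong\pi^*(TQ\oplus V)\oplus\CC ,
\]
so $S_Q$ is admissible. On a fixed copy of $Q$, its classifying map classifies
$L_1\oplus\dots\oplus L_l$.

Recall that $H_*(BU)=\Z[b_1,b_2,\dots]$, where the product is induced by the
direct sum and $b_j$ is the image of the fundamental class of $\PP^j$ under the map
classifying $\OO(1)$. Every monomial of degree at most $n$ in the $b_j$ is
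therefore the image of the fundamental class of a subproduct of some $Q$. We take
for $\Sigma$ the disjoint union of all the $S_Q$ and all the $-S_Q$.
\end{proof}

\section{Equivariant Surgery and Existence of Circle Actions}\label{secsurg}

In this section $n\geq4$ is even. We need two results of Kreck. The first is the
basic lemma of surgery below the middle dimension \cite[Lemma 2]{Kr}, which we
state for the structure $BU\times BS^1\to BO$.

\begin{lemma}\label{lemkreck}
Let $W$ be a compact stably complex $m$-manifold, possibly with boundary, with a
principal circle bundle. Let $2j<m$, and let $g:S^j\to W$ be a map whose
composition with the classifying map $W\to BU\times BS^1$ is null-homotopic. Then
$g$ is homotopic to the core of an embedding of $S^j\times D^{m-j}$ in the interior
of $W$ such that the stable complex structure and the circle bundle extend over
the trace $W\times[0,1]\cup D^{j+1}\times D^{m-j}$.
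\end{lemma}

The second is the classification theorem, in the following special case.

\begin{theorem}[{\cite[Theorem D]{Kr}}]\label{thmkreck}
Let $M_0$ and $M_1$ be closed stably complex $2n$-manifolds whose classifying maps
to $BU$ are $n$-connected. Suppose that $[M_0]=[M_1]$ in $\Omega_{2n}$, that
$\chi(M_0)=\chi(M_1)$, and that $M_0$ has a connected summand $S^n\times S^n$.
Then $M_0$ and $M_1$ are diffeomorphic.
\end{theorem}

Kreck's hypothesis, in place of ours on $BU$, is that the manifolds are simply
connected and have bordant normal $(n-1)$-smoothings in a common normal
$(n-1)$-type. To check it, take the Moore--Postnikov factorization
$BU\to B\to BO$ in which the first map is $n$-connected and the second is
$n$-coconnected. The complex normal structure of $M_i$ is the composition of
$\tau_{M_i}$ with the inversion of $BU$, so it is $n$-connected. Hence the induced
maps $M_i\to B$ are normal $(n-1)$-smoothings, and a complex bordism between the
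$M_i$ gives a bordism over $B$.

\begin{proposition}\label{propsurg}
Let $M$ be an admissible $2n$-manifold such that $H_i(M)\to H_i(BU)$ is surjective
for $i\leq n$. Then there is a closed stably complex manifold $\widetilde M$ with
a semifree circle action such that
\begin{enumerate}[(i)]
\item $[\widetilde M]=[M]$ in $\Omega_{2n}$, and $\tau_{\widetilde M}$ is
$n$-connected;
\item the fixed sets of $\widetilde M$ and $M$ have equivariantly diffeomorphic
neighborhoods.
\end{enumerate}
In particular, $\chi(\widetilde M)=\chi(M)$.
\end{proposition}

\begin{proof}
The last assertion follows from (ii), since a closed manifold with a circle action
has the Euler characteristic of its fixed set.

Let $N$ be an invariant closed tubular neighborhood of the fixed set. Put
\[
M^\circ=M\setminus\operatorname{int}N,\qquad
\pi:M^\circ\longrightarrow W=M^\circ/S^1 .
\]
Then $W$ is a compact $(2n-1)$-manifold, $\pi$ is a principal circle bundle, and
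$TM^\circ\cong\pi^*TW\oplus\R$. The isomorphism in Definition \ref{defadm} (c)
descends to
\[
TW\oplus\R\oplus E/S^1\cong E'/S^1,
\]
which is a stable complex structure on $W$. After a homotopy of the structure on
$M$, we may assume:
\begin{equation}\label{eqpull}
\text{the stable complex structure on $M^\circ$ is pulled back from $W$.}
\end{equation}
From now on we use (\ref{eqpull}) instead of (c). For an even integer $j$ with
$0\leq j\leq n$, consider the following condition.
\begin{itemize}
\item[$(A_j)$] $M$ satisfies (a), (b) and (\ref{eqpull}), and the map
$H_i(M)\to H_i(BU)$ is surjective for $i\leq n$ and bijective for $i<j$.
\end{itemize}
Condition $(A_0)$ holds by assumption. If $j\geq2$, then $(A_j)$ implies that $M$
is connected and, by Whitehead's theorem, that $\tau_M$ is $j$-connected. So it is
enough to reach $(A_n)$ without changing $N$ or the bordism class.

Suppose that $(A_j)$ holds with $j\leq n-2$, and let $K$ be the kernel of
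$H_j(M)\to H_j(BU)$. It is a direct summand of $H_j(M)$. If $K=0$, then
$(A_{j+2})$ holds, because there is no homology in degree $j+1$. Otherwise we
construct $M'$ satisfying $(A_j)$ for which $K$ has smaller rank.

\smallskip
\emph{Step 1. The surgery.} Choose an element $\gamma$ of a basis of $K$. If
$j=0$, we take the difference of two points of $M^\circ$ lying in different
components of $M$, and regard them as a map $f:S^0\to M^\circ$. If $j\geq2$, the
relative Hurewicz theorem and the vanishing of $H_{j+1}(BU)$ give
\[
\pi_{j+1}(BU,M)\cong H_{j+1}(BU,M)\cong K .
\]
So $\gamma$ is represented by a map $f:S^j\to M$ with $\tau_M\circ f$
null-homotopic. The fixed set has dimension at most $n$, and $j+n<2n$. By general
position we may assume that $f$ maps into $M^\circ$.

Consider $g=\pi\circ f$. Its composition with $W\to BU$ is null-homotopic by
(\ref{eqpull}). Its composition with $W\to BS^1$ is null-homotopic because $g$
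lifts to the circle bundle. Apply Lemma \ref{lemkreck} to $g$, take the total space
of the extended circle bundle over the trace, and glue $N\times[0,1]$ back in. We
obtain a stably complex bordism with a circle action
\[
Y=M\times[0,1]\ \cup\ D^{j+1}\times D^{2n-1-j}\times S^1
\]
from $M$ to a manifold $M'$. By construction, $M'$ contains $N$, the action is
free outside $N$, and (\ref{eqpull}) holds for $M'$.

\smallskip
\emph{Step 2. The homology of $Y$.} Up to homotopy, $Y$ is obtained from $M$ by
attaching $D^{j+1}\times S^1$ along $S^j\times S^1$. This amounts to one cell of
dimension $j+1$ and one of dimension $j+2$. The first is attached along a lift to
$M^\circ$ of a map homotopic to $g$. Such a lift represents $\pm\gamma$, since every
map $S^j\to S^1$ is null-homotopic for $j\neq1$. Thus the boundary map
$H_{j+1}(Y,M)\to H_j(M)$ is injective with image $\Z\gamma$. As $H_{j+1}(M)=0$,
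the exact sequence of the pair gives
\[
H_j(Y)=H_j(M)/\Z\gamma,\qquad H_{j+1}(Y)=0,\qquad
H_{j+2}(Y)\cong H_{j+2}(M)\oplus\Z,
\]
and $H_i(Y)=H_i(M)$ in all other degrees. So $H_*(Y)$ is free and concentrated in
even degrees, and it surjects onto $H_i(BU)$ for $i\leq n$. The components of $Y$
are simply connected: a $1$-cell is attached only when $j=0$, and then it joins two
different components.

\smallskip
\emph{Step 3. The homology of $M'$.} Viewed from the other end, $Y$ is obtained
from $M'$ by attaching cells of dimensions $2n-1-j$ and $2n-j$. Both are at least
$n+1$. Hence the components of $M'$ are simply connected, and $H_i(M')\to H_i(Y)$
is bijective for $i<n$ and surjective for $i=n$. In particular, for $i<n$ the group
$H_i(M')$ is free, and it vanishes when $i$ is odd. For $i\geq n$, Poincar\'e
duality and the universal coefficient theorem then give
\[
H_i(M')\cong H^{2n-i}(M')\cong\operatorname{Hom}(H_{2n-i}(M'),\Z).
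\]
Since $n$ is even, it follows that $M'$ satisfies (b). The map $\tau_{M'}$ factors
through $Y$, so $M'$ satisfies $(A_j)$, with $K$ replaced by $K/\Z\gamma$. This
completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M2}]
Let $C'_n$ be as in Proposition \ref{propsmall} and $\Sigma$ as in Lemma
\ref{lemsigma}. Set
\[
C_n=C'_n+\chi(\Sigma)+2 .
\]
Choose an admissible representative $P$ of $[X]$ with
$\chi(P)\leq(n+1)|\sigma(X)|+C'_n$, and apply Proposition \ref{propsurg} to
$P\sqcup\Sigma$. The resulting manifold $\widetilde M$ has an $n$-connected
classifying map and satisfies
\[
[\widetilde M]=[X],\qquad \chi(\widetilde M)\leq\chi(X)-2 .
\]
The manifolds $\widetilde M$ and $X$ have the same signature, so their Euler
characteristics have the same parity. Write $\chi(X)=\chi(\widetilde M)+2m$ with
$m\geq1$.

Let the circle act on $S^n\times S^n$ trivially on the first factor, and by scalars
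on $\CC^{n/2}$ in the second factor $S^n\subset\CC^{n/2}\oplus\R$. This action is
semifree, and its tangent representation at a fixed point is
$\R^n\oplus\CC^{n/2}$. The same representation occurs at a fixed point of
$\widetilde M$, by Lemma \ref{lemsigma} (iii). It has an orientation-reversing
automorphism, namely a reflection of $\R^n$. We can therefore form the equivariant
connected sum
\[
M_0=\widetilde M\ \#\ m(S^n\times S^n).
\]
The action on $M_0$ is semifree, and its fixed set has dimension at most $n$.

Give each $S^n\times S^n$ the stably trivial complex structure which bounds
$S^n\times D^{n+1}$. Then $[M_0]=[X]$ and $\chi(M_0)=\chi(X)$. The connected sum
does not change the homology below degree $n$, and in degree $n$ it only adds a
direct summand. So $\tau_{M_0}$ is still $n$-connected. By Theorem \ref{thmkreck},
$X$ is diffeomorphic to $M_0$.
\end{proof}

\section{Complete Intersections in Grassmannians}\label{secci}

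Fix an even integer $n\geq4$ and an integer $r\geq n/2$. Let $G=\Gr(r,2r+1)$ be
the Grassmannian of $r$-dimensional subspaces of $\CC^{2r+1}$. Let $U$ be its
tautological subbundle, $L=\det U^\vee$ the Pl\"ucker line bundle, and
$H=c_1(L)$. Put $c=r(r+1)-n>0$, and let $X\subset G$ be a smooth complete
intersection of divisors in $|d_1H|,\dots,|d_cH|$, with all $d_i\geq1$.

The diffeomorphism type of $X$ depends only on the multidegree
$d=(d_1,\dots,d_c)$, so we may take the divisors to be general. By the Lefschetz
theorem, the inclusion $X\to G$ is $n$-connected. In particular, $X$ is simply
connected and $H^2(X,\Z)=\Z H$. By adjunction,
\begin{equation}\label{eqcan}
K_X=(d_1+\dots+d_c-2r-1)H .
\end{equation}
Hence $X$ is spin if and only if $\sum d_i$ is odd.

\begin{lemma}\label{lemstructure}
If $\sum d_i$ is even, then $X$ has a stable complex structure whose classifying
map $X\to BU$ is $n$-connected.
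\end{lemma}

\begin{proof}
Put $u=U-r$ in the topological $K$-theory of $G$, and denote complex conjugation
by a bar. From $TG=(2r+1)\overline U-U\overline U$ we obtain
\[
TG-r(r+1)=(r+1)\overline u-ru-u\overline u .
\]
A class and its conjugate have the same image in real $K$-theory. So the right
hand side has the same image as $u-u\overline u$. Write $\sum d_i=2e$ and set
\[
\theta=u-u\overline u-\sum_{i=1}^c(L^{d_i}-1)+e\,(L-\overline L).
\]
The image of $\theta|_X$ in real $K$-theory is $TX-2n$. Therefore $X$ has a stable
complex structure classified by $\theta|_X$. The formula for $\theta$ also makes
sense for the universal bundle on $BU(r)$, so the classifying map is the
composition
\[
X\longrightarrow G\longrightarrow BU(r)\overset{\theta}{\longrightarrow}BU .
\]
The first map is $n$-connected. The second is bijective on homology in degrees at
most $2r+1$, as one sees from the Schubert cells.

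We claim that the same holds for the third map. In
$H^*(BU(r),\Z)=\Z[c_1,\dots,c_r]$ we have
\[
c_1(\theta)=c_1-2eH+2eH=c_1 .
\]
Let $2\leq k\leq r$. The degree $2k$ component of
$\ch(u\overline u)=\ch(u)\ch(\overline u)$ is decomposable, because $u$ has rank
zero. The line bundles contribute a multiple of $c_1^k$ to $\ch_k(\theta)$. Hence
$\ch_k(\theta)\equiv\ch_k(U)$ modulo decomposable classes. By Newton's identities,
the integral class $c_k(\theta)$ is the sum of $c_k$ and a polynomial in
$c_1,\dots,c_{k-1}$. Thus $c_1(\theta),\dots,c_r(\theta)$ are polynomial generators
of $H^*(BU(r),\Z)$, and the claim follows.

All the spaces are simply connected and $n\leq 2r$. So the composition is
$n$-connected by Whitehead's theorem.
\end{proof}

\begin{remark}
For $\Gr(r,m)$, the coefficient of $u$ in this computation is $m-2r$. The choice
$m=2r+1$ makes it a unit.
\end{remark}

\begin{lemma}\label{lemnumbers}
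Let $D=\max d_i$. As $D\to\infty$, both $\chi(X)-(n+1)|\sigma(X)|$ and
$\widehat A(X)$ tend to $+\infty$, uniformly in the other degrees.
\end{lemma}

\begin{proof}
Put $\delta=\int_XH^n\geq1$. Let $\varphi$ be the multiplicative characteristic
class attached to a power series $\varphi(t)=1+\cdots$. Then
\[
\int_X\varphi(TX)=\int_X\varphi(TG)\prod_{i=1}^c\varphi(d_iH)^{-1}.
\]
For a fixed class $z\in H^{2n}(G,\Q)$, the ratio $\delta^{-1}\int_Xz$ is
independent of $d$. Therefore
\begin{equation}\label{eqasym}
\int_X\varphi(TX)=\delta\Big([t^n]\prod_{i=1}^c\varphi(d_it)^{-1}
+O(D^{n-1})\Big),
\end{equation}
where $[t^n]$ denotes the coefficient of $t^n$, and the implied constant depends
only on $n$, $r$ and $\varphi$.

Let $h_k$ be the complete homogeneous symmetric polynomial of degree $k$. For the
Euler characteristic, $\varphi(t)=1+t$. As $n$ is even, the coefficient in
(\ref{eqasym}) is $h_n(d)\geq D^n$.

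For the signature, $\varphi(t)^{-1}=(\tanh t)/t=\sum_j(-1)^ja_jt^{2j}$. The partial
fraction expansion of $\tanh$ gives
\[
0<a_j=2\Big(\frac2\pi\Big)^{2j+2}\sum_{m\geq1\text{ odd}}\frac1{m^{2j+2}}
\leq\Big(\frac2\pi\Big)^{2j},
\]
since the last sum is at most $\pi^2/8$. So the coefficient in (\ref{eqasym}) has
absolute value at most
\[
(2/\pi)^n\,h_{n/2}(d_1^2,\dots,d_c^2)\leq(2/\pi)^n\,h_n(d).
\]
For $n\geq4$ we have $(n+1)(2/\pi)^n\leq80/\pi^4<5/6$. Hence
\[
\chi(X)-(n+1)|\sigma(X)|\geq\delta\big(\tfrac16D^n-O(D^{n-1})\big).
\]

For the $\widehat A$-genus, $\varphi(t)^{-1}=\sinh(t/2)/(t/2)$ has nonnegative
coefficients. So the coefficient in (\ref{eqasym}) is at least
$(D/2)^n/(n+1)!$, which again dominates the error term.
\end{proof}

We can now answer Question \ref{question}.

\begin{proof}[Proof of Theorem \ref{M1}]
The number $c$ is fixed, so only finitely many multidegrees have $D$ below a given
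bound. By Lemma \ref{lemnumbers}, after discarding finitely many of them we have
\[
\widehat A(X)\neq0\qquad\text{and}\qquad\chi(X)\geq(n+1)|\sigma(X)|+C_n .
\]
If $X$ is spin, it has no nontrivial smooth circle action by the theorem of Atiyah
and Hirzebruch. Thus (i) implies (iii). If $X$ is not spin, Lemma
\ref{lemstructure} and Theorem \ref{M2} give a semifree circle action on $X$. It is
nontrivial because its fixed set has real dimension at most $n$. Thus (iii) implies
(ii), and (ii) clearly implies (i).

By (\ref{eqcan}), $K_X$ is ample as soon as $\sum d_i>2r+1$. Finally, $\chi(X)$
tends to infinity with $D$, so the multidegrees with even sum yield infinitely many
diffeomorphism types.
\end{proof}

\end{document}
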